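# Exact study of inelastic collapse in a granular medium with random collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ inelastic hard disks or spheres whose relative velocity is turned by a small random angle after each collision. Deltour and Barrat proposed this rule, on numerical evidence, as a cure for inelastic collapse. We prove that in free space the total number of collisions has an exponential tail, uniformly over all initial states. This holds for every $N$, every dimension $d\ge2$, every restitution coefficient $r>0$ and arbitrarily weak noise. In a periodic box, only a cluster that winds around the box can collapse, and an example shows that such a collapse does occur. When the box is too large for winding, the energy obeys a lower bound of the form of Haff's law.

## 1 Introduction

A granular fluid loses kinetic energy whenever two of its grains meet. Its simplest model is a gas of hard spheres in which each collision reverses the normal relative velocity and multiplies it by a restitution coefficient $r$. Left to itself, this gas first cools according to Haff's law $T(t)=T_0(1+t/t_0)^{-2}$ [1], and in large systems it then develops shear flows and clusters [2]. The model also has a singularity, the inelastic collapse, in which infinitely many collisions take place in a finite time. Collapse was found in one dimension in [3, 4] and in two dimensions in [5].

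Deltour and Barrat [6] drew two conclusions from their simulations of the cooling problem. The first is that linearized hydrodynamics accounts for the growth of the instabilities. The second is that collapse is an artefact of specular reflection, and disappears if the outgoing relative velocity is turned by a random angle of less than $5^\circ$. In their reported test, 1600 disks with $r=0.25$ collapsed after fewer than four collisions per particle without noise, and had not collapsed after 125 with it. A finite run cannot exclude a later collapse, and Luding and McNamara [7] pointed out that it was unclear whether random rules of this kind always work.

The theory has since advanced in two directions. For the specular rule, the collapse of three spheres was analyzed by Zhou and Kadanoff [8], and Dolmaire and Velázquez [9] constructed a set of collapsing initial data of positive measure. Deterministic roughness does not remove the singularity [10]. On the other side, collapse can be suppressed by making slow or frequent collisions elastic. This is the principle of the TC model [7] and of the result of [11] for three balls on a line or a ring. It also underlies the global existence theorem of [12], which holds for almost every initial state of a planar model with an energy threshold. For elastic spheres in free space, the number of collisions is finite [13, 14] and even bounded independently of the initial state [15]. These results do not apply to the rule of [6], which keeps its full dissipation at every velocity scale.

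The present paper settles the second conclusion of [6] in free space and determines its limits in a periodic box. We obtain a probabilistic counterpart of the uniform bound of [15], valid for any number of spheres, any inelasticity and every initial state. We know of no earlier result of this kind. The hydrodynamic growth rates of [6] are not reconsidered.

The mechanism is the following. A cluster must lose its angular momentum in order to lose all its energy. Noise gives it some angular momentum, and with a probability bounded below, the later collisions are too nearly central to take it away. The cluster then flies apart.

Several tools are borrowed. The monotonicity of the virial comes from the elastic theory [13, 14], as does the splitting into non-interacting subfamilies (see [16]). Lemma 2 uses a particle version of the interaction Morawetz functional [17], and related impulse bounds for elastic spheres are due to Serre [18].

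Section 2 contains three deterministic estimates, and section 3 defines the random rules. The main theorem is stated and proved in section 4. Periodic boxes are treated in section 5.

## 2 Mechanical analysis of the collapse problem

Consider $N\ge2$ spheres of unit mass and unit diameter in $\mathbb R^d$, $d\ge2$. They move freely until a pair $i<j$ is in contact and approaching, that is, until $n=x_i-x_j$ and $g=v_i-v_j$ satisfy $|n|=1$ and $g\cdot n<0$. The relative velocity then jumps to a value $g'$:

$$v_i'=v_i+J,\qquad v_j'=v_j-J,\qquad J=\tfrac12(g'-g).\tag{1}$$

In this section we assume only

$$|g'|\le|g|,\qquad g'\cdot n\ge0.\tag{R0}$$

We write $J=J_nn+J_\perp$ with $J_\perp\cdot n=0$. By (R0), $J_n>0$.

In the center of mass frame, set

$$E=\sum_i|v_i|^2,\qquad \rho^2=\sum_i|x_i|^2,\qquad W=\sum_ix_i\cdot v_i,\qquad \Lambda=\sum_ix_i\wedge v_i .$$

We call $E$ the energy. Relative speeds are at most $\sqrt{2E}$. In free flight $E$ and the angular momentum $\Lambda$ are constant, $d\rho^2/dt=2W$ and $dW/dt=E$. In a collision,

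$$\Delta E=\tfrac12(|g'|^2-|g|^2)\le0,\qquad \Delta W=J_n,\qquad \Delta\Lambda=n\wedge J,\tag{2}$$

so that $|\Delta\Lambda|=|J_\perp|$. The triangle and Cauchy–Schwarz inequalities give

$$W^2+|\Lambda|^2\le\Big(\sum_i|x_i||v_i|\Big)^2\le\rho^2E.\tag{3}$$

The first estimate says that a spinning cluster keeps part of its energy.

**Lemma 1.** *If $\rho\le D$ initially and $|\Lambda|\ge\lambda$ throughout the motion, then $E\ge\lambda^2/D^2$ throughout the motion.*

*Proof.* Let $H=(W^2+\lambda^2)/\rho^2$, so that $E\ge H$ by (3). The virial $W$ never decreases. As long as $W<0$ we have $\rho\le D$, hence $H\ge\lambda^2/D^2$, and this still holds at the first moment when $W\ge0$. From then on $H$ increases at collisions, and in free flight $dH/dt=2W(E-H)/\rho^2\ge0$. ∎

The second estimate bounds the total impulse of nearly central collisions, whatever the positions.

**Lemma 2.** *If every collision satisfies $|J_\perp|\le J_n/(2N)$, then the sum of $J_n$ over all collisions is at most $2N^2\sqrt{E_0}$, where $E_0$ is the initial energy.*

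*Proof.* Let $e_{ij}=(x_i-x_j)/|x_i-x_j|$ and $M=\sum_{i<j}(v_i-v_j)\cdot e_{ij}$. Then $|M|\le N^2\sqrt{E_0}$. In free flight $M$ is the derivative of the convex function $\sum_{i<j}|x_i-x_j|$ of time, so it does not decrease. A collision between $i$ and $j$ changes it by

$$\Delta M=2J_n+\sum_{k\ne i,j}J\cdot(e_{ik}-e_{jk}).$$

With $a=x_i-x_k$ and $b=x_j-x_k$, we have $n\cdot(e_{ik}-e_{jk})=(a-b)\cdot(a/|a|-b/|b|)\ge0$. Hence $\Delta M\ge2J_n-2N|J_\perp|\ge J_n$, and the bound follows by summation. ∎

For the third estimate we group the collisions in *rounds*. Start from the empty graph on the spheres, and join two spheres when they collide. The round is complete at the collision that makes the graph connected. The graph is then erased and the next round begins. A round that is never completed contains all the remaining collisions.

**Lemma 3.** *Let $\delta=N^{-2}(5N^2)^{-N}$. A complete round that begins with energy $E$ contains a collision with $|g|\ge\delta\sqrt E$.*

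*Proof.* Put $s_k=(5N^2)^k\delta\sqrt E$ for $0\le k\le N$. At the beginning of the round, join $i$ and $j$ when $|v_i-v_j|\le s_k$, and let $\Pi_k$ be the partition into connected components. These $N+1$ partitions become coarser as $k$ grows, so $\Pi_k=\Pi_{k+1}$ for some $k<N$.

Each velocity is within $Ns_k$ of the mean velocity of its block. The energy of a block in its own frame is thus at most $N^3s_k^2$. This is less than $E$, so there are at least two blocks, and the round contains a first collision between different blocks.

Until that collision, each block keeps its mean velocity and its internal energy does not grow. Each velocity therefore stays within $N^2s_k$ of its block mean, and changes by at most $2N^2s_k$. Spheres of different blocks start with relative speed above $s_{k+1}=5N^2s_k$. They collide with $|g|\ge N^2s_k\ge s_0$. ∎

## 3 Details of the random model

A *collision rule* is a probability law $Q(g,n;\cdot)$ for $g'$ that depends measurably on $(g,n)$ and satisfies (R0). We assume that the law of $g'/|g|$ depends only on $n$ and $g/|g|$. If several pairs are in contact and approaching at the same instant, the first in lexicographic order collides and the list is then recomputed.

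For every initial state without overlaps, this defines a Markov chain of collisions at times $t_1\le t_2\le\cdots$. Let $\mathcal N\le\infty$ be their total number. *Collapse* means that $\mathcal N=\infty$ and $\sup_mt_m<\infty$. Expectations are written $\langle\cdot\rangle$.

Each pair of spheres draws its outcomes from its own sequence of independent uniform variables. This gives an *isolation property*. As long as a group of spheres does not collide with the others, its collisions are the first collisions of that group left alone in space and driven by the same variables.

The *rotated rule* of [6] has parameters $0<r\le1$ and $0<\theta<\pi/2$. One computes the specular outcome

$$h=g-(1+r)(g\cdot n)\,n .\tag{4}$$

The vector $g'$ has length $|h|$, and its direction is uniform among those making an angle less than $\theta$ with $h$. In the plane this is a rotation by a uniform angle in $(-\theta,\theta)$. We call this operation an *attempt*. If $g'\cdot n<0$, the spheres are still approaching and a new attempt is made, with $g'$ as incoming velocity. The successive attempts count as one collision.

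Reference [6] specifies neither the law of the angle nor the treatment of inward outcomes. Our main theorem does not depend on these choices, because it uses only two properties. A rule is called *admissible* if the following conditions hold.

**(R1)** The outcome is not concentrated near a line:
$$\omega(\varepsilon):=\sup_{g,n,\ell}Q\big(\operatorname{dist}(g',\ell)\le\varepsilon|g|\big)\to0\quad\text{as }\varepsilon\to0,$$
where $\ell$ runs over all affine lines of $\mathbb R^d$.

**(R2)** Nearly central collisions are possible: for every $\eta>0$, the event $S_\eta=\{|J_\perp|\le\eta J_n\}$ satisfies $\inf_{g,n}Q(S_\eta)>0$.

Appendix A shows that one attempt, conditioned on being outgoing, is an admissible rule $Q_0$. It also shows that the rotated rule satisfies $Q\ge\frac12Q_0$ as measures.

## 4 Results in free space

**Theorem 1.** *Let $Q$ be a collision rule with $Q\ge qQ_0$ for some $q>0$ and some admissible rule $Q_0$. For every $N$ there are constants $C,c>0$ such that, for every initial state in $\mathbb R^d$,*

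$$P(\mathcal N>k)\le Ce^{-ck}\qquad(k\ge0).\tag{5}$$

*In particular collapse has probability zero. This applies to the rotated rule for all $r\in(0,1]$ and $\theta\in(0,\pi/2)$.*

The hypothesis covers any angular density that is bounded below near zero. It also covers rules in which each collision is perturbed only with a small fixed probability.

It is enough to find $K$ and $p>0$ such that

$$P(\mathcal N\le K)\ge p\quad\text{for every initial state},\tag{6}$$

since the Markov property then gives $P(\mathcal N>kK)\le(1-p)^k$. Moreover, a history with at most $K$ collisions involves at most $K$ draws. Hence

$$Q\ge q\widetilde Q\quad\Longrightarrow\quad P_Q(\mathcal N\le K)\ge q^KP_{\widetilde Q}(\mathcal N\le K).\tag{7}$$

We may therefore suppose that $Q$ itself is admissible.

The proof is by induction on $N$, the case $N=1$ being trivial. For the rest of this section, we assume the theorem for fewer than $N$ spheres and for *all* admissible rules. All constants are independent of the initial state.

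### 4.1 Length of a round

**Lemma 4.** *For each admissible rule there is a constant $K_0$ that bounds the mean number of collisions in a round, conditionally on the history before the round.*

*Proof.* By induction, $\langle\mathcal N\rangle\le B$ for some constant $B$ and every system of fewer than $N$ spheres. In a round, at most $N-1$ collisions merge two components of the graph. They divide the round into at most $N-1$ stages. During a stage there are at most $N$ components, each isolated and each with fewer than $N$ spheres. By the isolation property, $K_0=(N-1)(1+NB)$ is suitable. ∎

### 4.2 Spinning regime

We first treat a compact cluster that already has some angular momentum.

**Lemma 5.** *Given $D,\kappa>0$, there are $K'$ and $p'>0$ such that $P(\mathcal N\le K')\ge p'$ for every state with $E\le1$, $\rho\le D$ and $|\Lambda|\ge\kappa$.*

*Proof.* Take $\eta=\min\{1/(2N),\kappa/(4N^2)\}$, and let $Q^*$ be the rule $Q$ conditioned on $S_\eta$. By (R2), $q_*=\inf Q(S_\eta)>0$, and $Q\ge q_*Q^*$.

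The rule $Q^*$ is admissible. Its modulus in (R1) satisfies $\omega^*\le\omega/q_*$, and $Q^*(S_{\eta'})\ge Q(S_{\min(\eta,\eta')})$ for every $\eta'>0$. Lemma 4 therefore applies to it, with a constant $K_0^*$.

Run the dynamics with $Q^*$. Lemma 2 gives $\sum J_n\le2N^2$. By (2), the total change of $\Lambda$ is at most $2\eta N^2\le\kappa/2$. Lemma 1 then gives $E\ge\kappa^2/(4D^2)$ throughout. By Lemma 3, every complete round contains a collision with

$$|g|\ge w:=\frac{\delta\kappa}{2D}.$$

Let $F$ be the total number of collisions with $|g|\ge w$. Choose $\varepsilon_*>0$ with $\omega^*(\varepsilon_*)\le\frac12$. Applying (R1) to a line through $g$, we see that each such collision has $|J|\ge\varepsilon_*w/2$ with conditional probability at least $\frac12$. Since $J_n\ge|J|/2$ on $S_\eta$, the conditional mean of its $J_n$ is at least $\varepsilon_*w/8$. Summing over collisions,

$$\frac{\varepsilon_*w}{8}\langle F\rangle\le\Big\langle\sum J_n\Big\rangle\le2N^2.$$

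At most $F+1$ rounds are begun. By Lemma 4,

$$\langle\mathcal N\rangle\le K_0^*\Big(1+\frac{16N^2}{\varepsilon_*w}\Big).$$

Let $K'$ be an integer at least twice this bound. Markov's inequality gives $P_{Q^*}(\mathcal N\le K')\ge\frac12$, and (7) gives the lemma with $p'=q_*^{K'}/2$. ∎

### 4.3 General regime

An arbitrary state may involve very large distances and widely different relative speeds. We now show that it either stops colliding or reaches the spinning regime.

**Lemma 6.** *There are $K,D,\kappa>0$ with the following property. From every state with $E=1$, with probability at least $\frac12$, either $\mathcal N\le K$, or $\rho\le D$ and $|\Lambda|\ge\kappa$ just after one of the first $K$ collisions.*

*Proof.* Fix an integer $K\ge4NK_0$. By Lemma 4, with probability at least $\frac34$ the first $N$ rounds contain at most $K$ collisions in all. If in that case round $N$ is not completed, then $\mathcal N\le K$.

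*Degenerate collisions.* Let $g_m$ be the incoming relative velocity in collision $m$, and let $0<\varepsilon<1$. Call collision $m$ *degenerate* if one of the following holds just after it:

- (a) for a sphere $i$ of the colliding pair and some $j\ne i$, the vector $v_i-v_j$ is within $\varepsilon|g_m|$ of the line $\mathbb R(x_i-x_j)$;
- (b) $|\Lambda|\le\varepsilon|g_m|$.

These are at most $2N$ conditions. Each confines $g'$ to within $4\varepsilon|g_m|$ of a line that is determined before the draw. For (a), this is because $v_i-v_j$ equals either $\pm g'$ or a known vector $\pm g'/2$. For (b), equation (2) shows that any two outcomes satisfying it have $|n\wedge(g_1'-g_2')|\le4\varepsilon|g_m|$.

Choose $\varepsilon$ so that $2NK\omega(4\varepsilon)\le\frac14$. With probability at least $\frac34$, none of the first $K$ collisions is degenerate. It remains to consider a history in which $N$ rounds are completed within $K$ collisions, none of them degenerate. The rest of the argument is deterministic and concerns only these rounds.

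*Fast collisions spread.* Put $y_m=\delta(\varepsilon/8)^m$, and call collision $m$ *fast* if $|g_m|\ge y_m$. A sphere is *marked* once it has taken part in a fast collision. We claim that every later collision of a marked sphere is fast.

Let collision $m'$ be between $i$ and $j$, one of which is already marked. Let $m<m'$ be the last fast collision involving $i$ or $j$. Since (a) fails, $|v_i-v_j|>\varepsilon y_m$ just after $m$. Any collision $l$ involving $i$ or $j$ with $m<l<m'$ is not fast, so it changes $v_i-v_j$ by at most $2|g_l|<2y_l$. Thus

$$|g_{m'}|\ge\varepsilon y_m-2\sum_{l>m}y_l\ge\tfrac57\varepsilon y_m\ge y_{m'},$$

which proves the claim.

By Lemma 3, the first round marks at least two spheres. While some sphere is unmarked, each further complete round contains a collision between a marked and an unmarked sphere, and so marks a new one. All spheres are therefore marked after $N-1$ rounds.

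*The last round is short.* Put $u=\varepsilon y_K$. Let collision $m'$, between $i$ and $j$, belong to round $N$. Let $m<m'$ be the last collision involving $i$ or $j$. It is fast, by the claim. Let $z=x_i-x_j$ at collision $m$. Between $m$ and $m'$ the relative velocity of $i$ and $j$ is constant and equal to $g_{m'}$. Since (a) fails at $m$,

$$|g_{m'}|\ge u,\qquad |z\wedge g_{m'}|\ge u|z|.$$

This free flight ends in contact, so $|z\wedge g_{m'}|\le|g_{m'}|\le2$, and hence $|z|\le2/u$. The spheres approach during the whole flight, so their relative displacement is at most $|z|$. Consequently

$$t_{m'}-t_{m'-1}\le t_{m'}-t_m\le2/u^2 .$$

Round $N$ thus lasts at most $2K/u^2$. At its end, any two spheres that collided during it are at most $1+4K/u^2$ apart. The graph of the round is connected, so

$$\rho\le D:=N^{3/2}(1+4K/u^2).$$

The last collision of the round is fast and (b) fails for it, so $|\Lambda|\ge\kappa:=u$. ∎

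We can now complete the proof of Theorem 1. If $E=0$ there is no collision. Otherwise we rescale time so that $E=1$. Apply Lemma 6, and then apply Lemma 5 at the first collision after which $\rho\le D$ and $|\Lambda|\ge\kappa$. This gives $P(\mathcal N\le K+K')\ge p'/2$, which is (6), and closes the induction. ∎

## 5 Inelastic collapse in a periodic box

Consider now a periodic box of side $L>1$, in the frame of zero total momentum. Two spheres are *linked* when one touches a periodic image of the other. A *cluster* is a connected component for these links. It *winds* if some chain of links leads from a sphere to a different image of itself.

Such a chain contains a winding cycle that visits no sphere twice, so a winding cluster has at least $L$ spheres. A cluster that does not wind can be *unfolded*: one can choose an image of each sphere in $\mathbb R^d$ so that all its links join chosen images.

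Speeds are bounded, so the configuration converges when a collapse occurs.

**Theorem 2.** *Let $Q$ be as in Theorem 1, and take any initial state, with energy $E_0>0$.*

*(i) Almost surely, if a collapse occurs, every cluster of the limiting configuration that takes part in infinitely many collisions winds around the box.*

*(ii) If $L>N$, collapse has probability zero. With $a=(L-N)/(4N)$ and $t_*=a/\sqrt{E_0}$, the number of collisions in $[0,t_*]$ satisfies (5).*

*(iii) If $L>N$ and $Q$ is the rotated rule, then for all $t>0$ and $0<\varepsilon<1$,*

$$P\Big(E(t)\le\varepsilon\,E_0\,(1+t/t_*)^{-2}\Big)\le C\varepsilon^{c},\tag{8}$$

*where $C,c>0$ depend only on $N,d,r,\theta$.*

*Proof.* (i) Let $A$ be a cluster of the limit $x^*$ that does not wind. A fixed countable base of configuration space contains a neighborhood $U$ of $x^*$ in which the only possible contacts involving $A$ are its links in $x^*$. The configuration stays in $U$ from some collision $m$ on.

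Now fix $A$, $U$, $m$ and the unfolding. From collision $m$ until the exit from $U$, the spheres of $A$ move like the unfolded group alone in $\mathbb R^d$. By Theorem 1 they almost surely collide finitely often. There are only countably many choices to consider, which proves (i).

(ii) During $[0,t_*]$ each sphere moves by at most $a$. A sphere can therefore touch only images that are initially within $1+2a$ of it. Use these neighbors as links. A cycle visiting no sphere twice has length at most $N(1+2a)<L$, so no component winds. Unfold the components and place them far apart in $\mathbb R^d$. Up to time $t_*$ the periodic motion coincides with this free motion, and Theorem 1 applies. The energy does not increase, so the argument can be repeated on each successive interval of length $t_*$.

(iii) We may assume $r<1$. Put $e=E_0(1+t/t_*)^{-2}$, so that $t\le a/\sqrt e$. An attempt lowers the energy by at most $(1-r^2)|g|^2/2\le(1-r^2)E$.

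If $E(t)<e$, consider the first attempt that brings the energy below $e$. Just after it, $E\ge r^2e$. Let $\nu$ be the number of further attempts up to time $t$, so that $E(t)\ge r^{2(1+\nu)}e$. Finishing the current collision takes at most a geometrically distributed number of attempts. The time then remaining is at most $a/\sqrt E$, so (ii), restarted from that state, bounds the number of further collisions. By Appendix A, $\nu$ has an exponential tail, uniformly in the state. This gives (8). ∎

Part (i) holds at every density. For 1600 disks at reduced density $0.25$, as in the test of [6], one has $L=80$. The collapse of a few aligned disks seen in [5, 6] is thus impossible under the rotated rule. Only a cluster of at least 80 touching disks, wrapped around the box, is not excluded.

This exception is real.

**Theorem 3.** *Let $d=N=2$. For every $r\in(0,1)$ there are $L<2$, arbitrarily close to $2$, and $\theta_0>0$ such that, for all $\theta\le\theta_0$, the rotated rule leads to collapse with probability one from a nonempty open set of initial states. The same conclusion holds for the values $r=1/4$ and $\theta=5^\circ$ of [6], with $L=2\cos7.5^\circ$.*

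The proof is given in Appendix B. For two disks, the condition $L>N$ therefore cannot be lowered uniformly in $\theta$. The mechanism of section 4 fails here because a winding cluster cannot rotate freely.

## 6 Conclusion and perspectives

Arbitrarily weak random scattering removes inelastic collapse from every finite system of spheres in free space, whatever the restitution coefficient $r>0$. The number of collisions is controlled uniformly in the initial state, including states with multiple contacts. This proves the claim of [6] for free clusters. It also answers the question raised in [7] for this rule: the cure does not work under all conditions, but in a periodic box it can fail only through winding clusters.

The constants in our proof grow extremely fast with $N$, and should not be read as estimates of the cost of a simulation. Two questions remain open. We have not decided whether a winding collapse has positive probability in a large box at the densities simulated in [6]. Also, (8) is only one half of Haff's law. An upper bound on the energy would require control of the long periods in which spheres slide past each other in parallel lanes.

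## Appendix A: Properties of the rotated rule

From (4), $r|g|\le|h|\le|g|$ and $h\cdot n>0$. Write the outgoing direction as $\hat h\cos\varphi+e\sin\varphi$, with $\hat h=h/|h|$ and $e\perp\hat h$. The law of $e$ is symmetric, and the outcome is outgoing whenever $e\cdot n\ge0$. An attempt thus succeeds with probability at least $\frac12$, which gives $Q\ge\frac12Q_0$. It also shows that under $Q_0$ the direction has a bounded density on the unit sphere. This density is bounded below on the outgoing part of the cap.

*Condition (R1).* If $g'$ is within $\varepsilon|g|$ of a line, its direction lies in a fixed slab of width $2\varepsilon/r$. Such a slab cuts the unit sphere in a set of measure $O(\sqrt{\varepsilon/r})$. Hence $\omega(\varepsilon)\to0$.

*Condition (R2).* By rotation invariance, fix $n$, and let $g$ range over the compact set $|g|=1$, $g\cdot n\le0$. Let $O(g)$ be the set of unit vectors $s$ such that

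- the angle between $s$ and $h$ is less than $\theta$,
- $s\cdot n>0$,
- $J=(|h|s-g)/2$ satisfies $|J_\perp|<\eta J_n$.

These conditions are open in $(g,s)$. If $g\cdot n<0$, then $\hat h\in O(g)$, because it gives $J_\perp=0$. If $g\cdot n=0$, then $s=g\cos\varphi+n\sin\varphi$ gives $|J_\perp|/J_n=\tan(\varphi/2)$, and lies in $O(g)$ for small $\varphi>0$. The measure of $O(g)$ is therefore positive, and it is lower semicontinuous in $g$ by Fatou's lemma. It has a positive minimum, which proves (R2).

*Number of attempts.* Given the past, the number of attempts in a collision is dominated by a geometric variable $G\ge1$ of parameter $\frac12$, for which $\langle(4/3)^G\rangle=2$. The first $k$ collisions thus use more than $4k$ attempts with probability at most $2^k(3/4)^{4k}<(2/3)^k$. An exponential tail for the number of collisions therefore implies one for the number of attempts.

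## Appendix B: Collapse of two disks

We view the collapse as a billiard motion into a corner, as was done for three particles on a line in [19]. Suppose that $\theta<\pi/3$ and that angles $0<\psi<\gamma<\pi/2$ satisfy

$$\arctan(r\tan\gamma)+\theta<\psi,\qquad \frac{\sin\psi\,\cos\theta}{2\cos\theta-1}<\sin\gamma\cos\gamma.\tag{9}$$

Put $b=(\gamma-\psi)/2$ and $L=2\cos b$.

For given $r<1$, these conditions hold with $\psi=(1+r)\gamma/2$, any sufficiently small $\gamma$, and all $\theta\le(1-r)\gamma/4$. For $r=1/4$ and $\theta=5^\circ$ they hold with $\psi=15^\circ$ and $\gamma=30^\circ$. The left sides are then below $13.3^\circ$ and $0.27$, while $\sin\gamma\cos\gamma>0.43$.

The relative position moves with velocity $g$ outside the unit disks centered on $L\mathbb Z^2$. The circles centered at $(0,0)$ and $(L,0)$ meet at $(\cos b,\sin b)$. Since $b<\pi/4$, no other disk reaches this point. In coordinates $(X,Y)$ centered there, the accessible region is locally

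$$|X|\le f(Y)=\cos b-\sqrt{1-(\sin b+Y)^2},\qquad 0\le Y\le Y_0 .$$

The function $f$ is strictly convex, with $f(0)=0$ and $f'(Y)=\tan b(Y)$, where $b(Y)$ increases from $b(0)=b$. Set

$$\chi_0=\psi+b(Y_0),\qquad \gamma_0=\psi+2b(Y_0).$$

Take $Y_0$ so small that $\gamma_0<\pi/2$ and the first inequality of (9) holds with $\gamma_0$ in place of $\gamma$.

Call a state *trapped* if it leaves a wall at a height $Y\in(0,Y_0]$, with $g$ making an angle in $[0,\psi]$ with the tangent directed toward the corner. Then $g$ makes an angle $\chi\in[b(Y),\chi_0]$ with the downward axis. Since $Y\tan\chi>f(Y)$, the point hits the opposite wall at a height $Y'\in(0,Y)$, where

$$(Y-Y')\tan\chi=f(Y)+f(Y')\ge(Y+Y')\tan b .$$

It follows that

$$Y'\le Y\,\frac{\sin(\chi_0-b)}{\sin(\chi_0+b)},\qquad \text{flight time}\le\frac{Y}{|g|\cos\chi_0}.\tag{10}$$

The point arrives at an angle $\chi+b(Y')\le\gamma_0$ with the wall. An attempt with incidence angle at most $\gamma_0$ produces an angle in $(-\theta,\psi)$, by the choice of $Y_0$. If this angle is negative, the next attempt has incidence angle less than $\theta<\gamma_0$. The final state is therefore trapped again.

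If $j$ attempts fail, then $|g'|\ge|g|\cos\gamma_0\,(\cos\theta)^j$. Since $P(j\ge k)\le2^{-k}$, we have $\langle(\cos\theta)^{-j}\rangle\le\cos\theta/(2\cos\theta-1)$. With (10), the conditional mean of $Y'/|g'|$ is at most $\mu Y/|g|$, where

$$\mu=\frac{\sin(\chi_0-b)}{\sin(\chi_0+b)\cos\gamma_0}\cdot\frac{\cos\theta}{2\cos\theta-1}.$$

The second inequality of (9) gives $\mu<1$ for small $Y_0$. The mean flight times are then bounded by a convergent geometric series, so infinitely many collisions occur in an almost surely finite time.

Finally, there is a nonempty open set of initial states that first hit a wall below $Y_0$, moving toward the corner at an incidence angle less than $\gamma_0$. Each of them is trapped after one collision. This proves Theorem 3. ∎

## References

1. P. K. Haff, J. Fluid Mech. **134**, 401 (1983).
2. I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993).
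3. B. Bernu and R. Mazighi, J. Phys. A **23**, 5745 (1990).
4. S. McNamara and W. R. Young, Phys. Fluids A **4**, 496 (1992).
5. S. McNamara and W. R. Young, Phys. Rev. E **50**, R28 (1994).
6. P. Deltour and J.-L. Barrat, *Quantitative study of a freely cooling granular medium*, J. Phys. I France **7**, 137 (1997); arXiv:cond-mat/9609184.
7. S. Luding and S. McNamara, Granular Matter **1**, 113 (1998); arXiv:cond-mat/9810009, section 3.
8. T. Zhou and L. P. Kadanoff, Phys. Rev. E **54**, 623 (1996).
9. T. Dolmaire and J. J. L. Velázquez, *Collapse of inelastic hard spheres in dimension $d\ge2$*, arXiv:2402.13803.
10. N. Schörghofer and T. Zhou, Phys. Rev. E **54**, 5511 (1996).
11. D. Goldman, M. D. Shattuck, C. Bizon, W. D. McCormick, J. B. Swift and H. L. Swinney, Phys. Rev. E **57**, 4831 (1998).
12. T. Dolmaire and J. J. L. Velázquez, *An Alexander-like theorem for a particle model with inelastic collisions*, arXiv:2403.02162.
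13. L. N. Vaserstein, Commun. Math. Phys. **69**, 31 (1979).
14. R. Illner, Transport Theory Statist. Phys. **18**, 71 (1989).
15. D. Burago, S. Ferleger and A. Kononenko, Ann. of Math. **147**, 695 (1998).
16. K. Burdzy, *An improved upper bound on the number of billiard ball collisions*, arXiv:2107.10362.
17. J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Comm. Pure Appl. Math. **57**, 987 (2004).
18. D. Serre, *Hard spheres dynamics: weak vs hard collisions*, arXiv:2002.09157.
19. P. Constantin, E. Grossman and M. Mungan, Physica D **83**, 409 (1995).
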